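# The exact range of the Dirac criterion for Lie bialgebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Stiénon proved that Lie algebroids $A$ and $A^*$ on a manifold form a Lie bialgebroid if and only if a canonical Dirac operator on twisted sections of $\wedge A$ squares to a function. We show that in rank at least 5 it suffices to test this on $\wedge^2A$. In rank at least 4 we determine all sets of degrees that suffice, both for Lie bialgebroids and for proto-bialgebroids. We also extend the criterion to singular bases and determine when it holds in families. It holds on every Gorenstein singularity. On a complex rational singularity it holds exactly when the singularity is $\mathbb Q$-Gorenstein.

## 1. Introduction

### Known results

Let $A$ and $A^*$ be Lie algebroids of rank $n$ on a manifold $M$. Chen and Stiénon [CS, Theorem 3.1] consider an operator $\breve D$ on
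$$\wedge A\otimes(\wedge^nA^*\otimes\wedge^{\rm top}T^*M)^{1/2}.$$
They prove that $(A,A^*)$ is a Lie bialgebroid if and only if $\breve D^2$ is multiplication by a function. In that case $\breve D$ is a Dirac generating operator in the sense of Alekseev and Xu [AX].

Grützmann, Michel and Xu [GMX], following an idea of Ševera, extended this to all Courant algebroids with a spinor bundle. They characterized the canonical operator by skew-symmetry; see also [SV]. Cai, Chen, Lang and Xiang [CCLX] gave the explicit operator and criterion for proto-bialgebroids, that is, Courant structures on $A\oplus A^*$.

These are the strongest versions that I know. All assume a smooth base, and all impose the condition on the whole spinor bundle. This paper removes both restrictions and shows how far each can be removed.

### Setting

Let $\mathbb F$ be a field of characteristic zero and $R\neq0$ a commutative $\mathbb F$-algebra. Elements of $R$ are called *functions*. Our questions are local, so bundles are free $R$-modules of finite rank. For a manifold, take $R=C^\infty(U)$ with $U$ a small open set.

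A *flat divergence* is an $\mathbb F$-linear map $\operatorname{div}:\operatorname{Der}R\to R$ such that
$$\operatorname{div}(g\xi)=g\operatorname{div}\xi+\xi(g),\tag{D1}$$
$$\operatorname{div}[\xi,\eta]=\xi(\operatorname{div}\eta)-\eta(\operatorname{div}\xi).\tag{D2}$$
This is a right $(R,\operatorname{Der}R)$-module structure on $R$ in the sense of [H]. A volume form on a manifold provides one.

A *metric algebroid* satisfies the Courant axioms except possibly the Jacobi identity and its consequences. Given a flat divergence, every metric algebroid has a *canonical Dirac operator* $D$ on its spinor module (Section 2). For a pair of Lie algebroids on a manifold, $D=\breve D$ (Section 3).

### New results

Let $A$ have rank $n$ and put $S^k=\wedge^kA$. Call $\Sigma\subset\{0,\dots,n\}$ *decisive* for a class of metric algebroids on $A\oplus A^*$ if the following holds for every member of the class:

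> If $D^2|_{S^k}$ is multiplication by some function $f_k$ for each $k\in\Sigma$, then the Jacobi identity holds.

For a pair of Lie algebroids, the conclusion says that $(A,A^*)$ is a Lie bialgebroid. Ignoring non-integer elements, put
$$Z_1=\{0,1,n-1,n\},\qquad Z_2=\{0,\tfrac n2,n\},\qquad Z_3=\{0,n-2,n-1,n\},$$
$$Z_4=\{\tfrac n2-1,n-1,n\},\qquad Z_5=\{n-3,n-2,n-1,n\}.$$

**Theorem A.** *Let $R$ be reduced and have a flat divergence, for example $R=C^\infty(U)$. Let $n\ge4$.*

1. *$\Sigma$ is decisive for pairs of Lie algebroids if and only if it is contained in neither $Z_1$ nor $Z_2$.*
2. *$\Sigma$ is decisive for all metric algebroids on $A\oplus A^*$ if and only if neither $\Sigma$ nor $n-\Sigma$ is contained in any of $Z_1,\dots,Z_5$.*

Thus the Chen–Stiénon condition can be tested in a single degree $k$ exactly when $k\notin\{0,1,\frac n2,n-1,n\}$. For $n\ge5$ one may take $k=2$, which replaces a bundle of rank $2^n$ by one of rank $\binom n2$. For proto-bialgebroids, a single degree $k$ suffices exactly when $4\le k\le n-4$ and $2k-n\notin\{0,\pm2\}$.

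A *family* of algebroids over $R$ is an algebroid over $R\otimes B$, where $B$ is a finite-dimensional commutative $\mathbb F$-algebra of parameters. All anchors, brackets and operators are then $B$-linear.

**Theorem B.** *Consider the following conditions.*

1. *$R$ has a flat divergence.*
2. *Every family of metric algebroids over $R$ with a spinor module has a generator $D$ such that the Jacobi identity holds if and only if $D^2$ is a function.*
3. *Every family of Lie bialgebroids of rank 4 over $R$ has a Dirac generating operator on $\wedge A$.*

*Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $R$ is essentially of finite type over $\mathbb F$, the three conditions are equivalent.*

**Theorem C.**

1. *The conditions of Theorem B hold for every Gorenstein local ring essentially of finite type over $\mathbb F$, reduced or not.*
2. *They hold for $\mathcal O_{X,x}$ if $X$ is a normal complex variety and $K_X$ is $\mathbb Q$-Cartier at $x$.*
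3. *If a complex variety $X$ has rational singularities, they hold for $\mathcal O_{X,x}$ if and only if $K_X$ is $\mathbb Q$-Cartier at $x$.*
4. *Failure also occurs without parameters. At the vertex of the cone over $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,2))$ there is a Lie bialgebroid of rank 3 with no Dirac generating operator.*

Line bundles over a local ring are trivial, so twisting $\wedge A$ by a line bundle cannot repair the failures in (3) and (4).

The implication $(1)\Rightarrow(2)$ of Theorem B adapts Ševera's skew-symmetry argument. To my knowledge, Theorem A, the equivalence in Theorem B, and Theorem C are new. The implication $(3)\Rightarrow(1)$ uses nilpotent parameters, and I do not claim it with $B=\mathbb F$ alone.

## 2. The canonical Dirac operator

Sections 2 and 3 remain valid with $B$ as ground ring, so they apply to families. Brackets of operators are supercommutators.

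Let $E\ne0$ be a free module with a perfect symmetric pairing. A *metric algebroid* [V] consists of an $R$-linear anchor $\rho:E\to\operatorname{Der}R$ and a bilinear bracket $\circ$ satisfying
$$e\circ(ge')=g\,e\circ e'+(\rho(e)g)e',\qquad e\circ e'+e'\circ e=\mathsf d(e,e'),$$
$$\rho(e)(e',e'')=(e\circ e',e'')+(e',e\circ e'').$$
Here $(\mathsf dg,e)=\rho(e)g$. It is a *Courant algebroid* if it satisfies the Jacobi identity
$$e\circ(e'\circ e'')=(e\circ e')\circ e''+e'\circ(e\circ e'').$$

We use the Clifford relation $ee'+e'e=(e,e')$. A *spinor module* is a free $\mathbb Z_2$-graded module $S$ with $\mathrm{Cl}(E)\cong\operatorname{End}_RS$ as graded algebras, together with a homogeneous perfect bilinear form $\beta$ such that $\beta(eu,v)=\beta(u,ev)$.

A *generator* is an odd operator $D$ on $S$ with
$$[D,g]=\mathsf dg,\qquad [[D,e],e']=e\circ e'.$$
It is a *Dirac generating operator* if also $D^2\in R$.

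Call an even operator $P$ *quadratic* if $[P,E]\subset E$. Quadratic operators form a left $R$-module containing all products $ee'$. By the Jacobi identity for supercommutators, an odd $D$ generates a metric algebroid whenever $[D,R]\subset E$ and every $[D,e]$ is quadratic.

**Lemma 1.**

(a) *An operator supercommuting with $E$ is a function if it is even, and zero if it is odd.*

(b) *Every metric algebroid has a generator $D$. Its generators are the operators $D+v$ with $v\in E$.*

(c) *The Jacobi identity holds if and only if $D^2$ is quadratic.*

*Proof.* (a) Choose $e,e'$ with $(e,e')=1$. Since $g=[ge,e']$, the operator is $R$-linear. If even, it is central in $\operatorname{End}_RS$. If odd, it both commutes and anticommutes with the grading operator.

(b) Let $e_a,e^a$ be dual bases. The map $e_a\circ(\cdot)$ extends to a derivation of $\operatorname{End}_RS$ over $\rho(e_a)$. In a homogeneous basis of $S$, it differs from entrywise application of $\rho(e_a)$ by an $R$-linear derivation of a matrix algebra, which is inner. Hence there is a quadratic $\nabla_a$ with $[\nabla_a,g]=\rho(e_a)g$.

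Put $D_0=\sum e^a\nabla_a$. Then $[D_0,g]=\mathsf dg$, and
$$[D_0,e]=\sum\big((e^a,e)\nabla_a+e^a[\nabla_a,e]\big)$$
is quadratic. So $D_0$ generates a metric algebroid with anchor $\rho$. By the axioms, its bracket differs from $\circ$ by an alternating $R$-trilinear form. Adding a suitable $\sum_{a<b<c}c_{abc}e^ae^be^c$ removes the difference.

Let $P$ be a difference of two generators. It is $R$-linear, and $[P,e]\in R$ by (a). So $[P,e]=(v,e)$ for some $v\in E$, and $P=v$ by (a). Conversely, $D+v$ is clearly a generator.

(c) Put $L_e=[D,e]$. Then $[D^2,e]=[D,L_e]$, so
$$[[D^2,e],e']=L_{e\circ e'}-[L_e,L_{e'}].$$
The commutator of this operator with $e''$ is the defect in the Jacobi identity. By (a), the identity holds if and only if $[[D^2,e],e']\in R$ for all $e,e'$. This is true if $D^2$ is quadratic.

Conversely, suppose $P=[D^2,e]$ satisfies $[P,E]\subset R$. Then $P$ commutes with $R=[E,E]$, and $P\in E$ as in (b). ∎

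Put $\mathcal D^0=R$ and $\mathcal D^1=R+\operatorname{Der}R$. Let $\mathcal D^i$ be the span of products of $i$ elements of $\mathcal D^1$, as operators on $R$. Given a flat divergence, put $\hat\xi=\xi+\frac12\operatorname{div}\xi$.

**Lemma 2.** *There is a linear map $*$ on $\mathcal D^2$ with $g^*=g$, $\hat\xi^*=-\hat\xi$, and $(PQ)^*=Q^*P^*$ for all $P,Q\in\mathcal D^1$.*

*Proof.* Conditions (D1) and (D2) give
$$g\hat\xi=\widehat{g\xi}-\tfrac12\xi(g),\qquad \hat\xi g=\widehat{g\xi}+\tfrac12\xi(g),\qquad \hat\xi\hat\eta=\tfrac12(\hat\xi\hat\eta+\hat\eta\hat\xi)+\tfrac12\widehat{[\xi,\eta]}.\tag{1}$$
Let $\mathcal D_-$ consist of the $\hat\xi$. Let $\mathcal D_+$ be spanned by $R$ and the operators $\hat\xi\hat\eta+\hat\eta\hat\xi$. By (1), $\mathcal D^2=\mathcal D_++\mathcal D_-$ and
$$[\hat\xi\hat\eta+\hat\eta\hat\xi,g]=2\widehat{\xi(g)\eta}+2\widehat{\eta(g)\xi}.$$
Hence $[\mathcal D_+,R]\subset\mathcal D_-$. If $\hat\zeta\in\mathcal D_+$, then $\zeta(g)\in R\cap\mathcal D_-=0$ for all $g$, so $\zeta=0$. The sum is therefore direct. Define $*=\pm1$ on $\mathcal D_\pm$. The product rule follows from (1). ∎

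Let $\beta$ also denote the matrix of the spinor form. For a matrix $P$ over $\mathcal D^2$, put $P^t=\beta^{-1}(P^*)^\top\beta$. This operation preserves parity and fixes $R$ and $E$. It reverses a product if both factors have order at most one, or if one factor is $R$-linear.

**Proposition 3.** *Every metric algebroid has a unique generator with $D^t=-D$. For this generator, the Jacobi identity holds if and only if $D^2\in R$.*

*Proof.* Let $D_0$ be a generator. It has order at most one. Transposing its defining relations shows that $-D_0^t$ is also a generator. So $D_0^t=-D_0+v$ with $v\in E$, and $D=D_0-v/2$ is the unique skew generator.

Now $(D^2)^t=D^2$, so $[D^2,e]^t=-[D^2,e]$. If the Jacobi identity holds, then $[D^2,e]$ lies in $E$ and is fixed by $t$. It therefore vanishes, and $D^2\in R$ by Lemma 1(a). The converse follows from Lemma 1(c). ∎

This $D$ is the *canonical Dirac operator*.

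## 3. The split case

Let $E=A\oplus A^*$ with the duality pairing. Choose a basis $x_i$ of $A$ and the dual basis $y_i$. They act on $S=\wedge A$ by exterior multiplication and contraction, so $[x_i,y_j]=\delta_{ij}$. Derivations of $R$ act coefficientwise.

Let $\beta(u,v)$ be the top coefficient of $u^{\rm rev}\wedge v$, where $\mathrm{rev}$ reverses the order of factors. Put
$$N=\sum x_iy_i,\qquad h_i=x_iy_i-\tfrac12,\qquad H=\sum h_i=N-\tfrac n2.$$
Then $N=k$ on $S^k$, and $H^t=-H$. Transposition takes a block $S^k\to S^l$ to a block $S^{n-l}\to S^{n-k}$. In particular it preserves the degree of an operator. The *mirror symmetry* $x_i\leftrightarrow y_i$ commutes with $t$ and replaces $N$ by $n-N$.

Let $C^{p,q}$ be the $\mathbb F$-span of the monomials $x_Iy_J$ with $|I|=p-i$ and $|J|=q-i$ for some $i\ge0$. It is zero if $p$ or $q$ is negative. Put
$$G^{p,q}=\sum_{i\ge0}C^{p-i,q-i}\otimes\mathcal D^i.$$

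In Lemma 1 we may take $\nabla_a=\rho_a:=\rho(e_a)$, where $e_a$ runs through the $x_i$ and $y_i$. Thus every generator has the form $D=\sum e^a\rho_a+c$, with $c$ an odd Clifford element of filtration degree at most 3. Its square is
$$D^2=\tfrac12\sum(e^a,e^b)\rho_a\rho_b+\tfrac12\sum e^ae^b[\rho_a,\rho_b]+\sum[e^a,c]\rho_a+\sum e^a\rho_a(c)+c^2.\tag{2}$$
Since $c^2=\frac12[c,c]$ has filtration degree at most 4, we obtain
$$D^2=\sum_{r=-2}^{2}\Delta_{2r},\qquad \Delta_{2r}\in G^{2+r,\,2-r}.\tag{3}$$

Consider a Lie algebroid structure on $A^*$ with anchor $a_*$ and $[y_i,y_j]_*=\sum c_{ij}^ky_k$. Its differential on $\wedge A$ is
$$d_*=\sum x_i\,a_*(y_i)-\tfrac12\sum c_{ij}^kx_ix_jy_k.$$
A Lie algebroid structure on $A$ gives an operator $\partial_A$ by the mirror formula. The operator $d_*+\partial_A$ generates the usual Dorfman bracket of the pair [KS, CS].

**Lemma 4.** *Pairs of Lie algebroids correspond exactly to metric algebroids having a generator $d+\partial$ with $d\in G^{2,1}$, $\partial\in G^{1,2}$ and $d^2=\partial^2=0$. The canonical operator of a pair has this form. The pair is a Lie bialgebroid if and only if the Jacobi identity holds on $E$.*

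*Proof.* Any $d\in G^{2,1}$ equals $d_*+u$, where $u=d(1)\in A$ and $d_*$ is a derivation of $\wedge A$ of degree one. We have $d^2=d_*^2+(d_*u)\wedge$. If $d^2=0$, evaluation at $1$ gives $d_*u=0$, and then $d_*^2=0$. So $d_*$ defines a Lie algebroid. The mirror argument applies to $\partial$.

The canonical operator of a pair is the sum of the canonical operators of the structures generated by $d_*$ and $\partial_A$. Each of these structures is Courant by Lemma 1(c). So the square of each summand is a function of degree $\pm2$, hence zero.

Let $\Delta=[d_*,\partial_A]$, and let $u,v\in\wedge A$ act by multiplication. Then $[d_*,u]=d_*u$ and $[[\partial_A,u],v]=(-1)^{|u|+1}[u,v]_A$, where $[\,,]_A$ is the Schouten bracket. Therefore
$$[[\Delta,u],v]=\pm\big(d_*[u,v]_A-[d_*u,v]_A-(-1)^{|u|+1}[u,d_*v]_A\big).$$
So the pair is a bialgebroid exactly when $\Delta-\Delta(1)$ is a derivation of $\wedge A$.

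A derivation of degree zero has the form $\xi+\sum g_{ij}x_iy_j$, so it is quadratic. Conversely, if $\Delta$ is quadratic, then $[\Delta,A]\subset A$ and $[\Delta,R]\subset R$, so all $[[\Delta,u],v]$ vanish. Now apply Lemma 1(c). ∎

To compare with [CS], transpose the formula for $d_*$:
$$d_*^t=-d_*-X_0,\qquad X_0=\sum_i\Big(\operatorname{div}a_*(y_i)+\sum_jc_{ij}^j\Big)x_i.$$
Here $X_0$ is the modular cocycle of $A^*$. With $\xi_0$ the modular cocycle of $A$, the canonical operator is
$$D=d_*+\partial_A+\tfrac12(X_0+\xi_0).$$
This is the local formula for $\breve D$ in [CS, §3], where $\partial_A$ is written $-\partial$. The computation uses no Jacobi identity, and elements of $\wedge^3A$ and $\wedge^3A^*$ are skew. It therefore also identifies $D$ with the operator of [CCLX].

## 4. Proof of Theorem A

**Lemma 5 (division).** *Suppose $P\in G^{p,q}$ vanishes on $S^k$, where $q\le k\le n-p$. Then $P=Q(N-k)$ with $Q\in G^{p-1,q-1}$. In particular, $P=0$ if $p=0$ or $q=0$.*

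*Proof.* Expand $P$ in an $\mathbb F$-basis of $\bigcup\mathcal D^i$ adapted to the filtration. Each coefficient vanishes on $\wedge^k\mathbb F^n$. It thus suffices to treat $P\in C^{p,q}$ and find $Q\in C^{p-1,q-1}$.

Put $z_l=x_ly_l$; these are commuting idempotents. Write
$$P=\sum_{I\cap J=\emptyset}x_Iy_J\,F_{IJ}(z).$$
Here $F_{IJ}$ is multilinear, of degree at most $r=p-|I|=q-|J|$, in the $m=n-|I|-|J|$ variables $z_l$ with $l\notin I\cup J$.

Distinct pairs $(I,J)$ contribute to distinct matrix entries. So $F=F_{IJ}$ vanishes on the slice
$$\Big\{z\in\{0,1\}^m:\sum z_l=\kappa\Big\},\qquad\kappa=k-|J|.$$
The hypothesis on $k$ says $r\le\kappa\le m-r$. Moreover $x_Iy_J(N-k)=x_Iy_J(\sum z_l-\kappa)$. It suffices to divide $F$ by $\sum z_l-\kappa$ with a quotient of degree at most $r-1$.

For $|T|<r$ we have
$$z_T\Big(\sum z_l-\kappa\Big)=(|T|-\kappa)z_T+\sum_{l\notin T}z_{T\cup\{l\}},\qquad |T|-\kappa\ne0.$$
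Subtracting such multiples, we may assume that $F$ is homogeneous of degree $r$.

We claim that now $F=0$. This is Gottlieb's theorem [G], and we recall the proof by induction on $r$. The case $r=0$ is clear. For $i\neq j$, the difference
$$F|_{z_i=1,z_j=0}-F|_{z_i=0,z_j=1}$$
is homogeneous and satisfies the hypotheses for $(m-2,\kappa-1,r-1)$. So it vanishes, and $F$ is symmetric. If its common coefficient is $c$, its value on the slice is $c\binom\kappa r$. Hence $c=0$. ∎

**Lemma 6 (rigidity).** *Let $R$ be reduced and $n\ge4$. If a generator satisfies $D^2=f+\lambda H^2$ with $f,\lambda\in R$, then $\lambda=0$.*

*Proof.* For an operator $P_r$ of degree $r$,
$$[H^2,P_r]=rP_r(2H+r).\tag{4}$$
Both $D$ and any $g\in R$ commute with $D^2$. Hence so does $\mathsf dg$, which gives $\lambda[H^2,\mathsf dg]=0$. Apply (4) to the $A$-component of $\mathsf dg$ on $S^0$, and to its $A^*$-component on $S^n$. We obtain $\lambda\,\mathsf dg=0$.

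Thus $\lambda D$ is $R$-linear. It commutes with $D^2$, so $P=\lambda^2D$ commutes with $H^2$. By (4), the component $P_r$ of $P$, for $r=\pm1,\pm3$, vanishes on $S^k$ unless $2k=n-r$.

Since $n\ge4$, the component $P_3\in G^{3,0}$ vanishes on $S^0$, and $P_1\in G^{2,1}$ vanishes on $S^0$ and $S^1$. Lemma 5 gives $P_3=0$. It also gives $P_1=Q(N-1)$ with $Q\in G^{1,0}$ vanishing on $S^0$, so $P_1=0$. By mirror symmetry, $P=0$.

Therefore $\lambda^2f+\lambda^3H^2=PD=0$. Since $H^2$ takes at least two values, $\lambda^3=0$, and so $\lambda=0$. ∎

### Sufficiency

Suppose $D^2|_{S^k}=f_k$ for all $k\in\Sigma$. In (3), each $\Delta_{2r}$ is fixed by $t$. For $r\ne0$ it vanishes on $S^k$ for all $k\in\Sigma$.

*Step 1: $D^2=\Delta_0$.* For pairs of Lie algebroids this is Lemma 4. In general, assume the condition of part 2.

Since $\Sigma\not\subset Z_5$, some $k\in\Sigma$ satisfies $k\le n-4$. Lemma 5 gives $\Delta_4=0$.

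Since $\Sigma\not\subset Z_3$, some $k\in\Sigma$ satisfies $1\le k\le n-3$. So $\Delta_2=Q(N-k)$ with $Q\in\wedge^2A$. As $Q^t=-Q$, we have
$$\Delta_2=\Delta_2^t=Q(N+2+k-n).$$
Hence $(2k+2-n)Q=0$, and $Q=0$ unless $k=\frac n2-1$. In that case choose $l\in\Sigma\setminus Z_4$. Then $l\neq k$ and $l\le n-2$, and $Q$ vanishes on $S^l$. Lemma 5 again gives $Q=0$.

Mirror symmetry gives $\Delta_{-2}=\Delta_{-4}=0$.

*Step 2: $D^2$ is a polynomial in $H$.* Since $\Sigma\not\subset Z_1$, choose $k\in\Sigma$ with $2\le k\le n-2$. There is a second degree $l\ne k$, with $1\le l\le n-1$, in which $D^2$ is a function:

- If $k\ne\frac n2$, take $l=n-k$ and use $(D^2)^t=D^2$.
- If $k=\frac n2$, take $l\in\Sigma\setminus Z_2$.

Lemma 5 gives $D^2-f_k=Q(N-k)$ with $Q\in G^{1,1}$. On $S^l$, the operator $Q$ is a function $g$. Applying the lemma again gives $Q-g=\lambda(N-l)$ with $\lambda\in R$. Thus $D^2=f+f'H+\lambda H^2$ with $f,f'\in R$.

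*Step 3.* Since $(D^2)^t=D^2$ and $H^t=-H$, we have $f'=0$. Lemma 6 gives $\lambda=0$. So $D^2=f$, and the Jacobi identity holds.

### Necessity

Each operator below is a constant, odd, skew Clifford element of filtration degree 3. It is therefore the canonical operator of a metric algebroid with zero anchor. In every row both summands square to zero. The squares follow from $[h_i,x_i]=x_i$, $h_ix_i=-x_ih_i=\frac12x_i$, $Hx_i=x_i(H+1)$ and $Hy_i=y_i(H-1)$.

| $D$ | $D^2$ | $D^2$ vanishes in degrees |
|---|---|---|
| $x_1h_2+x_2y_3y_4$ | $x_1x_2y_3y_4$ | $Z_1$ |
| $x_1(H+\frac12)+y_2(H-\frac12)$ | $-2x_1y_2H$ | $Z_2$ |
| $x_1h_2+x_2x_3y_4$ | $x_1x_2x_3y_4$ | $Z_3$ |
| $x_1(H+\frac12)+x_2h_1$ | $-x_1x_2(H+1)$ | $Z_4$ |
| $x_1h_2+x_2x_3x_4$ | $x_1x_2x_3x_4$ | $Z_5$ |

None of these squares is a function, so the Jacobi identity fails by Proposition 3. The first two rows are pairs of Lie algebroids by Lemma 4. These examples and their mirror images prove necessity in both parts. ∎

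**Remark.** Reducedness cannot be dropped. Let $R$ have basis $1,s_i,s_i',\sigma$ for $1\le i\le n$, with $s_is_j'=\delta_{ij}\sigma$ and all other products of non-unit basis elements zero. This ring is Gorenstein. The operator
$$D=\sum s_ix_i(H+\tfrac12)+\sum s_i'y_i(H-\tfrac12)$$
is the canonical operator of a pair of Lie algebroids. Its square is $\sigma\big((n-2)H^2+\frac n4\big)$, which is a function in each degree but not on all of $S$.

## 5. Proof of Theorem B

A flat divergence extends $B$-linearly to $\operatorname{Der}_B(R\otimes B)=\operatorname{Der}R\otimes B$. So Proposition 3 gives $(1)\Rightarrow(2)$, and Lemma 4 gives $(2)\Rightarrow(3)$.

For $(3)\Rightarrow(1)$ we construct one family of Lie bialgebroids such that any Dirac generating operator for it yields a flat divergence.

**Lemma 7.** *Let $\xi_1,\dots,\xi_m$ generate $\operatorname{Der}R$, and let $a_1,\dots,a_m\in R$. Suppose that*
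$$\sum_\alpha\big(2g_\alpha a_\alpha+\xi_\alpha(g_\alpha)\big)=0\tag{5}$$
*for a generating set of the syzygies $\sum g_\alpha\xi_\alpha=0$. Then a unique linear map satisfying (D1) has $\operatorname{div}\xi_\alpha=2a_\alpha$. It satisfies (D2) if it does so on pairs from some generating set of $\operatorname{Der}R$.*

*Proof.* On syzygies, the left side of (5) is $R$-linear, so it vanishes on all of them. It therefore defines $\operatorname{div}(\sum g_\alpha\xi_\alpha)$, and (D1) holds. Given (D1), direct substitution shows that the defect in (D2) is $R$-bilinear. ∎

Let $R$ be essentially of finite type and assume (3). Choose finitely many generators of $\operatorname{Der}R$. Append their pairwise brackets to obtain a list $\xi_1,\dots,\xi_m$. Choose finitely many generators of the syzygies of this list. We work in rank $n=4$.

### Three kinds of identities

For each $\xi$ in the list, each $k\ne l$, and all $i,j\notin\{k,l\}$,
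$$[x_i\xi,\;y_ix_ky_l]-[x_jx_ky_l,\;y_j\xi]=0.\tag{I}$$
Both brackets equal $x_ky_l\xi$.

For each chosen syzygy $(g_\alpha)$, put $\phi=\sum\xi_\alpha(g_\alpha)$ and $w=x_3y_4$. Then
$$\sum_\alpha[x_1\xi_\alpha,\;g_\alpha y_1w]-\tfrac12[\phi x_3x_1y_2,\;y_4x_2y_1]-\tfrac12[\phi y_4x_1x_2,\;x_3y_1y_2]=\tfrac12\phi w.\tag{II}$$
This follows from
$$[x_1\xi,gy_1w]=(g\xi+\xi(g)x_1y_1)w,$$
$$[x_3x_1y_2,y_4x_2y_1]=(x_1y_1-x_2y_2)w,$$
$$[y_4x_1x_2,x_3y_1y_2]=(x_1y_1+x_2y_2-1)w.$$

For each pair $\xi,\eta$ of the original generators, with $\zeta=[\xi,\eta]$ in the list,
$$[x_1\xi,\;y_2\eta]-[x_3\zeta,\;y_3x_1y_2]=0.\tag{III}$$
Both brackets equal $x_1y_2\zeta$.

Number these finitely many identities by $\nu$ and write them as
$$\sum_{P,Q}c^\nu_{PQ}[P,Q]=W_\nu,\qquad c^\nu_{PQ}\in\mathbb F.$$
Here $P$ runs over the expressions occurring as first arguments, which lie in $G^{2,1}$. Likewise $Q$ runs over the second arguments, which lie in $G^{1,2}$. An expression used in several identities is counted once. Every $W_\nu$ is quadratic.

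### The test family

Let $B$ have basis $1,s_P,s_Q,\sigma_\nu$, with
$$s_Ps_Q=s_Qs_P=\sum_\nu c^\nu_{PQ}\sigma_\nu.$$
All other products of non-unit basis elements are zero. This algebra is associative because all their triple products vanish.

Put $d=\sum s_PP$, $\partial=\sum s_QQ$ and $D=d+\partial$. Then $d^2=\partial^2=0$, and $D^2=\sum\sigma_\nu W_\nu$ is quadratic. By Lemmas 1 and 4, $D$ generates a family of Lie bialgebroids.

By (3) and Lemma 1(b), $(D+v)^2$ is a function for some $v\in E\otimes B$. Let $v_P,v_Q\in E$ be the coefficients of $s_P,s_Q$ in $v$. Since $v^2$ is a function, the coefficient of $\sigma_\nu$ in $(D+v)^2$ gives
$$\sum c^\nu_{PQ}\big([P,Q]+[v_P,Q]+[P,v_Q]\big)\in R.\tag{6}$$

### Extracting the divergence

Grade operators by $\mathbb Z^4$, giving $x_i$ weight $\varepsilon_i$ and $y_i$ weight $-\varepsilon_i$. Each of (I), (II), (III) is homogeneous of nonzero weight. Take the component of (6) of that weight. This replaces $v_P$ and $v_Q$ by their components of the weights of $P$ and $Q$, and it makes the expression in (6) equal to zero.

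Every cubic argument in (I)–(III) involves three distinct indices. No nonzero element of $E$ has such a weight, so these arguments receive no correction. The arguments $x_i\xi$ and $y_j\xi$ receive corrections $a_i(\xi)x_i$ and $b_j(\xi)y_j$, with coefficients in $R$. The three kinds of identities now give:

- **(I):** $a_i(\xi)=b_j(\xi)$. This holds for all $i,j$, because two further indices $k,l$ are always available. Call the common value $a(\xi)$.
- **(II):** $\sum g_\alpha a(\xi_\alpha)+\frac12\phi=0$, which is (5).
- **(III):** $\xi(a(\eta))-\eta(a(\xi))=a([\xi,\eta])$ on the original generators.

By Lemma 7, $\operatorname{div}\xi_\alpha=2a(\xi_\alpha)$ defines a flat divergence. ∎

## 6. Proof of Theorem C

### (1) Gorenstein rings

We use the right action of differential operators on the canonical module. This action is known [Y, Q]; here is the part we need.

Write $R=T/I$, where $T$ is a localization of a polynomial ring at a prime and $I$ has height $c$. Differential operators of $T$ act on the right on each localization of $T$, by $h\cdot g=gh$ and $h\cdot\partial_i=-\partial_ih$. Through the Čech complex they act on $H^c_I(T)$. The submodule $\omega$ annihilated by $I$ is $\operatorname{Ext}^c_T(R,T)$. Since $R$ is Gorenstein, $\omega$ is free over $R$ on one generator $s$.

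Every $\xi\in\operatorname{Der}R$ lifts to a derivation $\tilde\xi$ of $T$ preserving $I$, uniquely modulo $I\operatorname{Der}T$. For $h\in\omega$ and $u\in I$,
$$h\cdot\tilde\xi u=h\cdot(u\tilde\xi+\tilde\xi(u))=0.$$
So $\tilde\xi$ preserves $\omega$, and its action there depends only on $\xi$.

Define $s\cdot\tilde\xi=-s\operatorname{div}\xi$. The operator identity $g\xi=\xi g-\xi(g)$ gives (D1). It follows that
$$s\cdot\tilde\xi\tilde\eta=s\big(\operatorname{div}\xi\operatorname{div}\eta+\eta(\operatorname{div}\xi)\big),$$
and antisymmetrizing gives (D2).

### (2) Normal $\mathbb Q$-Gorenstein varieties

Let $s$ generate $\mathcal O_X(rK_X)$ near $x$, with $r\ge1$. On the smooth locus define $\operatorname{div}$ by
$$\mathcal L_\xi s=r(\operatorname{div}\xi)s.$$
The usual properties of the Lie derivative give (D1) and (D2). By normality, $\operatorname{div}\xi$ extends across the singular locus.

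### (3) Rational singularities

One direction is (2). For the other, Theorem B gives a flat divergence on $\mathcal O_{X,x}$. By Lemma 7, it is specified by finitely many functions satisfying finitely many equations. Derivations and their syzygies commute with localization. So the divergence extends to the tangent sheaf of a neighbourhood $U$ of $x$.

On the smooth locus $U_{\rm reg}$, put
$$\nabla_\xi s=\mathcal L_\xi s-(\operatorname{div}\xi)s$$
for top-degree forms $s$. By (D1) this is a connection on the canonical bundle, and by (D2) it is flat. Hence $c_1(K_{U_{\rm reg}})=0$ in $H^2(U_{\rm reg},\mathbb Q)$.

Let $\pi:Y\to U$ be a projective resolution that is an isomorphism over $U_{\rm reg}$. By the Gysin sequence, the kernel of $H^2(Y,\mathbb Q)\to H^2(U_{\rm reg},\mathbb Q)$ is spanned by the classes of the exceptional divisors $F_i$. Thus, for some $r_i\in\mathbb Q$, the divisor $K_Y-\sum r_iF_i$ has degree zero on every curve contracted by $\pi$. Its push-forward is $K_U$.

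We now use the following theorem of Boucksom, de Fernex, Favre and Urbinati [BFFU, §5]:

> On a complex variety with rational singularities, the push-forward of a $\pi$-numerically trivial $\mathbb Q$-divisor from a resolution $\pi$ is $\mathbb Q$-Cartier.

It shows that $K_U$ is $\mathbb Q$-Cartier.

### (4) A counterexample without parameters

Let $V_j$ be the irreducible $\mathfrak{sl}_2$-module of dimension $j+1$. The cone has coordinate ring $\bigoplus_{m\ge0}V_m\otimes V_{2m}$. Let $(R,\mathfrak m)$ be its local ring at the vertex, and let $\mathrm{Eu}$ be the derivation acting by $m$ in degree $m$.

The Lie algebra $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ acts by derivations $\rho(e)$, all of which map $R$ into $\mathfrak m$. Normalize the Casimir elements $\Omega_1,\Omega_2$ of the two factors to act on $V_j$ by $j(j+2)$. Give $\mathfrak g$ the invariant form whose Casimir element is $4\Omega_1-\Omega_2$. In degree $m$ this element acts by
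$$4m(m+2)-2m(2m+2)=4m.$$

The Cartan subalgebra contains two isotropic lines $\ell_\pm$. With $\mathfrak n_\pm$ the positive and negative nilpotent subalgebras, $\mathfrak g_\pm=\ell_\pm\oplus\mathfrak n_\pm$ are complementary Lagrangian subalgebras. Put $A=R\otimes\mathfrak g_+$ and $A^*=R\otimes\mathfrak g_-$.

Consider Kostant's operator [K]
$$D=\sum e^a\rho(e_a)+\gamma.$$
Here $\gamma\in\mathrm{Cl}(\mathfrak g)$ is the skew cubic element with $[[\gamma,e],e']=[e,e']_{\mathfrak g}$. We have $[\gamma,e]=\frac12\sum[e,e_a]_{\mathfrak g}\,e^a$, so the second and third sums in (2) cancel. The fourth vanishes, and $\gamma^2$ is a constant by Proposition 3 over $\mathbb C$. Hence
$$D^2=2\,\mathrm{Eu}+\text{constant}.$$

Since $\mathfrak g_\pm$ are Lagrangian subalgebras, $D$ has only components of degree $\pm1$. Its square is quadratic and has degree zero. By Lemmas 1 and 4, $(A,A^*)$ is a Lie bialgebroid. Its double is an action Courant algebroid of the kind introduced in [LM].

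Suppose $(D+v)^2\in R$ for some $v\in R\otimes\mathfrak g$. Then $2\,\mathrm{Eu}+[D,v]\in R$. Taking commutators with constant sections $e\in\mathfrak g$ and with functions gives
$$v\circ e=0,\qquad\rho(v)=-2\,\mathrm{Eu}.$$
Modulo $\mathfrak m$, the first equation says that $v(0)$ is central in $\mathfrak g$. Hence $v(0)=0$, and $\rho(v)\mathfrak m\subset\mathfrak m^2$. This contradicts the second equation, because $\mathrm{Eu}$ acts as the identity on $\mathfrak m/\mathfrak m^2\neq0$. By Lemma 1(b), no Dirac generating operator exists. ∎
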